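\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Unitary}[1]{\mathbb{U}(#1)}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks[3]

\title[Sharp asymptotics for powers of random matrices]
{Sharp Wasserstein asymptotics for spectral measures of powers of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

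\begin{document}

\begin{abstract}
Let $U$ be a uniform $N\times N$ random matrix from a compact classical group.
We determine the order of the $L_p$-Wasserstein distance between the spectral
measure of $U^m$ and the uniform measure, in mean and in the upper tail, jointly
in $N$, $m$ and $p\in[1,\infty]$. When $N/m\to\infty$ we find the leading term
exactly, uniformly in $p$; it changes form at $p=2\log(N/m)$. For the unitary
group we also find the leading term when $N/m$ is bounded, and prove a Gumbel
limit law for every finite $p$ when $N/m\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Taking powers weakens the repulsion between the eigenvalues of a uniform random
matrix $U\in\Unitary N$. Rains \cite{Rains} showed that the spectrum of $U^m$ is
a superposition of $m$ independent unitary spectra, each with about $N/m$
points, so that for $m\ge N$ no repulsion is left. One way to measure this
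effect is the $L_p$-Wasserstein distance $W_p$ from the spectral measure
$\mu_{N,m}$ of $U^m$ to the uniform measure $\nu$ on the circle. Throughout,
$1\le m\le N$ and
\[
n=N/m,\qquad L=\log(en),\qquad p_*=\min\{p,L\}.
\]
E.~Meckes and M.~Meckes \cite[Theorem 11 and Corollary 14]{MM} proved for finite
$p$ that
\begin{equation}\label{E:MM}
\E W_p(\mu_{N,m},\nu)\le Cp\frac{\sqrt{mL}}{N},
\qquad
W_p(\mu_{N,m},\nu)\le Cp\frac{\sqrt{m\log N}}{N^{\min\{1,1/2+1/p\}}},
\end{equation}
the second bound holding almost surely for large $N$. They conjectured that both
bounds are optimal up to logarithmic factors for all values of the parameters.

This paper finds the true size of these distances. Theorem \ref{T:mean} shows
that
\begin{equation}\label{E:order}
\E W_p(\mu_{N,m},\nu)\asymp\frac{\sqrt{mL\min\{p,L\}}}{N}
\end{equation}
for all $N$, $m$ and $1\le p\le\infty$, with absolute implied constants. Let
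$\gamma_p=(\E|g|^p)^{1/p}$, where $g$ is a standard Gaussian variable. By
Theorem \ref{T:exact}, as $n\to\infty$, uniformly in $m$ and $p$,
\begin{equation}\label{E:exact}
\E W_p(\mu_{N,m},\nu)\sim\frac{\sqrt m}{N}\,\Phi_p(n),\qquad
\Phi_p(n):=\begin{cases}
\gamma_p\sqrt{2\log n}&\text{if }p\le 2\log n,\\
2n^{-1/p}\log n&\text{if }p>2\log n.
\end{cases}
\end{equation}
Theorem \ref{T:all} adds the case of bounded $n$, and so gives an asymptotic
formula valid on the whole parameter space. For each fixed $p<\infty$, Theorem
\ref{T:Gumbel} gives the next term of the mean, and shows that as $n\to\infty$,
\begin{equation}\label{E:Gumbel}
\Prob\left[\frac{N^2W_p(\mu_{N,m},\nu)^2}{2m\gamma_p^2}-\log n-1\le x\right]
\longrightarrow e^{-e^{-x}}.
\end{equation}
Theorem \ref{T:tails} gives matching upper and lower bounds for the upper tail.
It yields in Corollary \ref{T:as} the almost sure rate
$\sqrt{mp_*\log N}/N$, which is optimal up to a constant. Thus for fixed $p$ the
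first bound in \eqref{E:MM} is optimal, including its logarithm, but its
dependence on $p$ is not. The second is optimal for $p\le2$, and is too large by
the factor $N^{1/2-1/p}$ for $p>2$.

The closest earlier results concern $m=1$ and two values of $p$. For $p=2$,
Borda \cite{Borda} found the mean, variance and limit law of $W_2^2$ for all the
classical groups; Bao and He \cite{BH} had obtained the unitary limit law for an
equivalent statistic. These works rely on Parseval's identity, which also gives
$\E W_2^2$ for every $m$ but is not available for other $p$. The distance
$W_\infty$ is $\pi$ times the discrepancy over arcs. Its order for $m=1$ is
given by \cite{MMK} and its leading term by Arguin, Belius and Bourgade
\cite{ABB}. Chhaibi, Madaule and Najnudel \cite{CMN} proved that
$NW_\infty(\mu_{N,1},\nu)-2\log N+\frac32\log\log N$ is tight, which in that
case is more precise than \eqref{E:exact}; we do not determine lower order terms
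when $p$ is unbounded. The change of form in \eqref{E:exact} is an instance of
the freezing transition discussed by Fyodorov and Keating \cite{FK}.

As in \cite{Borda}, we define $W_p$ using arc length, whereas \cite{MM} uses the
Euclidean distance. The two versions differ by a factor of at most $\pi/2$, so
all estimates up to constants apply to both. The appendix shows that
\eqref{E:exact} holds for both, as does \eqref{E:Gumbel} when $p>1$.

In Section \ref{S:rep} we use an identity of Graham \cite{Graham} to express
$W_p$ as a norm of the eigenvalue counting function. In Section \ref{S:moments}
we compare this function with a logarithmically correlated Gaussian field; this
replaces the logarithmic Sobolev inequality used in \cite{MM}. Section
\ref{S:wass} proves the results on means and tails, and Section \ref{S:fluct}
proves \eqref{E:Gumbel}. These sections treat $\Unitary N$. Section
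\ref{S:other} extends \eqref{E:order}, \eqref{E:exact}, the tail bounds and the
almost sure rate to the orthogonal and symplectic groups.

\section{A representation by the eigenvalue counting function}\label{S:rep}

Identify the circle with $\T=\R/2\pi\Z$. The distance $W_p(\mu,\nu)$ is the
infimum, over couplings of $\mu$ and $\nu$, of the $L_p$ norm of the distance
between the two coordinates. We write $\norm{\cdot}_p$ for the norm of
$L_p(\nu)$, and
\[
[f]_p=\min_{b\in\R}\norm{f-b}_p,\qquad
\ip fh=\int fh\,d\nu,\qquad
\hat f(k)=\int f(x)e^{-ikx}\,d\nu(x).
\]
Let $S_D$ be the projection onto the frequencies $|k|\le D$. For a random
variable $\xi$ put $\E_q\xi=(\E|\xi|^q)^{1/q}$, and call $\xi$
\emph{$a$-subgaussian} if $\E_q\xi\le a\sqrt q$ for all $q\ge1$. The letters
$C,c$ denote positive constants, absolute unless otherwise indicated.

Let $\psi$ be the periodic function equal to $\pi-x$ on $[0,2\pi)$, and let
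$\psi*\mu(x)=\int\psi(x-\theta)\,d\mu(\theta)$. This is the primitive of
$2\pi(\mu-\nu)$ with mean zero.

\begin{prop}[Graham {\cite[Proposition 2 and Section 2]{Graham}}]\label{T:Graham}
For every probability measure $\mu$ on $\T$ and $1\le p\le\infty$,
$W_p(\mu,\nu)=[\psi*\mu]_p$.
\end{prop}

We therefore study
\[
Y=\frac N{\sqrt m}\,\psi*\mu_{N,m},\qquad
w_p=[Y]_p=\frac N{\sqrt m}W_p(\mu_{N,m},\nu).
\]
The process $Y$ is centered and stationary, and $\hat Y(0)=0$. If $\cN_{(x,y]}$
is the number of eigenvalue angles of $U^m$ in the arc $(x,y]$, then
\begin{equation}\label{E:Y}
Y(y)-Y(x)=\frac{2\pi}{\sqrt m}\bigl(\cN_{(x,y]}-\E\cN_{(x,y]}\bigr),
\qquad
\hat Y(k)=\frac{\tr U^{-km}}{ik\sqrt m}\quad(k\ne0).
\end{equation}
The next proposition collects the known facts that we need.

\begin{prop}\label{T:facts}
Let $U\in\Unitary N$ be uniform, with eigenvalue angles
$\theta_1,\dots,\theta_N$.
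\begin{enumerate}
\item The spectrum of $U^m$ is distributed as the union of the spectra of $m$
independent uniform unitary matrices, each of size $\lfloor n\rfloor$ or
$\lceil n\rceil$.
\item Each $\cN_{(x,y]}$ is distributed as a sum of independent Bernoulli
variables.
\item For real continuous $f$,
$\E\exp\sum_jf(\theta_j)\le\exp\bigl(N\hat f(0)+\sum_{k\ge1}k|\hat f(k)|^2\bigr)$.
\item For $k\ge1$, $\E|\tr U^k|^2=\min\{k,N\}$. If $\sum|k_i|\le N$, the moment
$\E\prod_i\tr U^{k_i}$ is the same as if the $\tr U^k$, $k\ge1$, were
independent centered complex Gaussian variables with variances $k$.
\item Every joint cumulant of four variables $\tr U^{k_i}$ has modulus at most
$CN$.
\end{enumerate}
\end{prop}

Part (1) is from \cite{Rains}, (2) is \cite[Corollary 4]{MM}, and (4) is from
\cite{DS,DE}. The left side of (3) is the $N\times N$ Toeplitz determinant with
symbol $e^f$. After division by $e^{N\hat f(0)}$ it increases with $N$ to the
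limit given by the strong Szeg\H o theorem; see \cite{Johansson,Simon}.
Differentiating its logarithm expresses the cumulant in (5) as a fixed linear
combination of traces of products of $N\times N$ contractions; compare
\cite{Soshnikov}.

By (4) and stationarity, the $\hat Y(k)$ are orthogonal, and
$\E|\hat Y(k)|^2=\min\{|k|,n\}/k^2$ for $k\neq0$.

\section{Moments and Laplace transforms}\label{S:moments}

Let $G$ be the formal Fourier series with $\hat G(0)=0$ whose coefficients
$\hat G(k)=\overline{\hat G(-k)}$, $k\ge1$, are independent centered complex
Gaussian variables with variances $1/k$. For real $h\in L_2(\nu)$ the variance
of $\ip Gh$ is
\[
Q(h)=\sum_{k\ne0}\frac{|\hat h(k)|^2}{|k|}.
\]
The variable $\ip Yh$ has the form $\sum_jf(\theta_j)$, where
$|\hat f(km)|=|\hat h(k)|/(|k|\sqrt m)$ for $k\ne0$ and the other coefficients
of $f$ vanish. So Proposition \ref{T:facts}(3) gives
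\begin{equation}\label{E:subg}
\E e^{\ip Yh}\le e^{Q(h)/2}.
\end{equation}
This is nearly an equality up to the frequency
\[
d=\lfloor n/L^2\rfloor ;
\]
whenever $d$ appears, $n$ is assumed to be large.

\begin{lemma}\label{T:Gauss}
Fix $\kappa>0$. For sufficiently large $n$, every complex trigonometric
polynomial $h$ of degree at most $d$ with $Q(h)\le\kappa L$ satisfies
$\abs{\E e^{\ip Yh}-\E e^{\ip Gh}}\le e^{-L^2}$.
\end{lemma}

\begin{proof}
Expand both exponentials. By Proposition \ref{T:facts}(4), the terms of order
$r\le L^2/2$ have equal expectations. By \eqref{E:subg}, applied to multiples of
the real and imaginary parts of $h$, both variables are
$C\sqrt{\kappa L}$-subgaussian. For large $n$, a term of order $r>L^2/2$
therefore contributes at most $(C\sqrt{\kappa L/r})^r\le e^{-3r}$.
\end{proof}

\begin{lemma}\label{T:mult}
Let $D\ge1$, and let $T$ be a Fourier multiplier whose symbol is real, even, and
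satisfies $|\lambda_k|\le2\min\{1,D/|k|\}$. Put
$s=\sum_{k\ne0}\lambda_k^2/|k|$. Then for $1\le p\le\infty$ and $q\ge1$,
\[
\E_q\norm{TY}_p\le C\sqrt{\min\{p,\log(eD)\}\,(s+q)}.
\]
\end{lemma}

\begin{proof}
We have $\norm{TY}_p=\sup_h\ip Y{Th}$, where $h$ ranges over real trigonometric
polynomials with $\norm h_{p'}\le1$ and $p'$ is the conjugate exponent. By
\eqref{E:subg}, this process has subgaussian increments in the canonical metric
of the Gaussian process $\ip G{Th}$. Talagrand's comparison theorem, in the tail
form given in \cite[Sections 8.5--8.6]{Vershynin}, states that then
\[
\E_q\norm{TY}_p\le C\E\norm{TG}_p+C\sqrt{q\sup_hQ(Th)}.
\]
The stationary process $TG$ has variance $s\le C\log(eD)$, and
\[
\E|TG(x)-TG(y)|^2\le2|x-y|\sum_k\lambda_k^2\le CD|x-y|.
\]
Hence $\E\norm{TG}_p\le C\sqrt{ps}$, and Dudley's entropy bound gives
$\E\norm{TG}_\infty\le C\sqrt{(s+1)\log(eD)}$.

Since $|\hat h(k)|\le1$, we have $Q(Th)\le s\le C\log(eD)$. Also
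$Q(Th)\le4Q(h)\le4p$. For $p\le2$ the last step is Parseval's identity. For
$2<p<\infty$, the Hausdorff--Young inequality gives $\sum|\hat h(k)|^p\le1$, and
so by H\"older's inequality
$Q(h)\le\bigl(\sum_{k\ne0}|k|^{-p/(p-2)}\bigr)^{1-2/p}\le p$.
\end{proof}

Inequality \eqref{E:subg} does not control the jumps of $Y$. At scales below
$1/n$ we use Rains's decomposition instead.

\begin{lemma}\label{T:osc}
If $I$ is an arc of length $4/n$, then $\sup_{x,y\in I}|Y(x)-Y(y)|$ is
$C$-subgaussian.
\end{lemma}

\begin{proof}
Write $I=[x_0,x_1]$. Let $\cN_i(x)$ count the angles in $(x_0,x]$ of the $i$th
matrix in Proposition \ref{T:facts}(1), and let $\xi_i=\cN_i(x_1)$. The function
$f=(1-n\operatorname{dist}(\cdot,I))_+$ majorizes the indicator of $I$, and
satisfies $\hat f(0)\le1/n$ and
$\sum_{k\ge1}k|\hat f(k)|^2\le\norm f_2\norm{f'}_2\le1$. Proposition
\ref{T:facts}(3), applied to multiples of $f$, shows that $\xi_i$ is
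$C$-subgaussian.

By \eqref{E:Y}, we must show that
$\Sigma=\sup_{x\in I}\abs{\sum_i(\cN_i(x)-\E\cN_i(x))}$ is
$C\sqrt m$-subgaussian. Symmetrization with independent signs $\eps_i$ gives
\[
\E\Sigma\le2\sum_{k\ge1}\E\sup_{x\in I}
\Bigl|\sum_i\eps_i\mathbf 1_{\{\cN_i(x)\ge k\}}\Bigr|.
\]
Given the matrices, the inner sum runs through the positions of a simple random
walk with $\#\{i:\xi_i\ge k\}$ steps. By Doob's inequality,
$\E\Sigma\le4\sum_k\bigl(\sum_i\Prob[\xi_i\ge k]\bigr)^{1/2}\le C\sqrt m$.

Now reveal the matrices one at a time. The $i$th martingale difference of
$\Sigma$ has modulus at most $\xi_i+\E\xi_i$, so it is conditionally centered
and $C$-subgaussian. Therefore $\E e^{s(\Sigma-\E\Sigma)}\le e^{Cms^2}$ for all
real $s$.
\end{proof}

Let $B_\delta f(x)$ be the average of $f$ over $[x-\delta,x+\delta]$. The symbol
of $B_\delta$ is $\sin(k\delta)/(k\delta)$.

\begin{prop}\label{T:upper}
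For $1\le p\le\infty$ and $q\ge1$,
\[
\E_q\norm Y_p\le C\sqrt{p_*(L+q)},\qquad
\E_q\norm{Y-S_dY}_p\le C\sqrt{p_*(\log L+q)}.
\]
\end{prop}

\begin{proof}
Let $F=Y-B_{1/n}Y$. By Lemma \ref{T:osc}, each $F(x)$ is $C$-subgaussian, and
$\norm F_\infty$ is at most the maximum of $\lceil\pi n\rceil$ variables which
are $C$-subgaussian. Thus $\E_r\norm F_r\le C\sqrt r$ and
$\E_r\norm F_\infty\le Cn^{1/r}\sqrt r$ for all $r\ge1$. Take
$r=\max\{p_*,q\}$, and use the first bound if $p\le L$ and the second otherwise.
This gives $\E_q\norm F_p\le C\sqrt{p_*+q}$. It remains to apply Lemma
\ref{T:mult} with $D=n$ to $T=B_{1/n}$, for which $s\le CL$, and to
$T=B_{1/n}-S_d$, for which $s\le C\log L$.
\end{proof}

\section{Wasserstein distances}\label{S:wass}

To bound $w_p$ from below we must show that $Y$ is large on sets of the expected
measure. Let $d_0=\lfloor L\rfloor$, and define
\[
Z=S_dY-S_{d_0}Y,\qquad
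K_D(x)=2\sum_{d_0<k\le D}\frac{\cos kx}k,\qquad
v=K_d(0)\sim2\log n.
\]
By Lemma \ref{T:mult} and Proposition \ref{T:upper},
\begin{equation}\label{E:YZ}
\E_2\norm{Y-Z}_p\le C\sqrt{p_*\log L}.
\end{equation}
For an arc $I$, possibly all of $\T$, set
\[
M_I(\beta)=\frac1{\nu(I)}\int_Ie^{\beta Z-\beta^2v/2}\,d\nu .
\]
Such integrals are the subject of Kahane's theory of multiplicative chaos
\cite{Kahane}; for unitary matrices with $m=1$ see \cite{Webb,LOS,NSW}. We need
a statement which is uniform in $m$, and prove it by the fractional moment
method of that theory.

\begin{lemma}\label{T:chaos}
For fixed $I$ and $\beta_0\in(0,1)$,
$\sup_{|\beta|\le\beta_0}\E|M_I(\beta)-1|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $X=e^{\beta Z-\beta^2v/2}$ and $M=M_I(\beta)$, and choose $\eta\in(0,1)$
with $(1+\eta)\beta_0^2<1$. By Lemma \ref{T:Gauss}, each exponential moment
below is $1+o(1)$ times its value with $G$ in place of $Y$. In particular
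$\E M\to1$. The convex function $t^{1+\eta}-1-(1+\eta)(t-1)$ is positive for
$t\ne1$, so it suffices to show that $\E M^{1+\eta}\le1+o(1)$. We do this by
proving that $\E X(x)M^\eta\le1+o(1)$ uniformly for $x\in I$.

Let $j_0=\lfloor\frac12\log_2d_0\rfloor$ and $j_1=\lfloor\log_2d\rfloor$. Cover
$I$ by the sets $I'=\{y\in I:|y-x|>2^{-j_0}\}$,
\[
I_j=\{y:2^{-j-1}<|y-x|\le2^{-j}\}\quad(j_0\le j<j_1),\qquad
I_{j_1}=\{y:|y-x|\le2^{-j_1}\}.
\]
Since $t^\eta$ is subadditive, these sets can be treated separately. Summation
by parts gives
\begin{equation}\label{E:Abel}
\Bigl|\sum_{D<k\le D'}\frac{\cos ky}k\Bigr|\le\frac C{D|y|}
\qquad(0<|y|\le\pi).
\end{equation}
Thus $K_d(y-x)=o(1)$ for $y\in I'$, and by H\"older's inequality the
contribution of $I'$ is at most
\[
(\E X(x))^{1-\eta}\Bigl(\frac1{\nu(I)}\int_{I'}\E X(x)X(y)\,d\nu(y)\Bigr)^\eta
\le1+o(1).
\]

For $I_j$, let $V=\exp(\beta S_{2^j}Z(x))$ and $v_j=K_{2^j}(0)\le2\log2^j$. By
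H\"older's inequality,
\begin{equation}\label{E:Holder}
\E X(x)\Bigl(\int_{I_j}X\,d\nu\Bigr)^\eta\le
\bigl(\E X(x)V^\eta\bigr)^{1-\eta}
\Bigl(\int_{I_j}\E X(x)X(y)V^{\eta-1}\,d\nu(y)\Bigr)^\eta .
\end{equation}
For $y\in I_j$ we have $K_{2^j}(y-x)=v_j+O(1)$, and by \eqref{E:Abel} also
$K_d(y-x)=v_j+O(1)$. (For $j=j_1$ use $d<2^{j+1}$ instead.) Computing the
Gaussian moments gives
\[
\E X(x)V^\eta\le Ce^{\beta^2v_j(\eta+\eta^2/2)},\qquad
\E X(x)X(y)V^{\eta-1}\le Ce^{\beta^2v_j(\eta+\eta^2/2-1/2)}.
\]
So \eqref{E:Holder} is at most
$C2^{-j\eta}e^{\beta^2v_j\eta(1+\eta)/2}\le C2^{-j\eta(1-(1+\eta)\beta_0^2)}$.
The sum over $j\ge j_0$ tends to $0$ because $j_0\to\infty$.
\end{proof}

We also use Nikolskii's inequality: if $f$ is a trigonometric polynomial of
degree at most $D$, where $D\geq1$, and if $1\le r\le p\le\infty$ with $r$
finite, then
\begin{equation}\label{E:Nik}
\norm f_p\le\bigl(\pi D(r+1)\bigr)^{1/r-1/p}\norm f_r .
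\end{equation}
Indeed, Bernstein's inequality gives $|f(x)|\ge\norm f_\infty(1-D|x-x_0|)$ near
a maximum point $x_0$ of $|f|$. Integrating proves the case $p=\infty$, and
$\norm f_p\le\norm f_\infty^{1-r/p}\norm f_r^{r/p}$ gives the others.

\begin{thm}\label{T:exact}
With $\Phi_p$ as in \eqref{E:exact},
\[
\lim_{N/m\to\infty}\ \sup_{1\le p\le\infty}\
\E\abs{\frac{N\,W_p(\mu_{N,m},\nu)}{\sqrt m\,\Phi_p(N/m)}-1}=0 .
\]
\end{thm}

\begin{proof}
Since $\Phi_p(n)\asymp\sqrt{p_*L}$ for large $n$, \eqref{E:YZ} allows us to
replace $w_p$ by $[Z]_p$. Put $F=Z/\sqrt v$. It suffices to consider sequences
of parameters with $n\to\infty$ along which $p$ has a limit $p_0\in[1,\infty]$,
and we may pass to subsequences.

Suppose that $p_0<\infty$. By Lemma \ref{T:chaos}, the average of $e^{tF}$ over
$I$, which is $e^{t^2/2}M_I(t/\sqrt v)$, tends to $e^{t^2/2}$ in probability.
Along a subsequence this holds almost surely for all rational $t$, for $I=\T$
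and for all arcs with rational endpoints. The distribution of $F$ on each such
arc then converges to that of $g$, with all moments. Since $g$ is symmetric,
$[F]_p\to\min_b\E_{p_0}(g-b)=\gamma_{p_0}$. Proposition \ref{T:upper} and
\eqref{E:YZ} supply uniform integrability.

Suppose that $p_0=\infty$, and let $r=\min\{p,v\}\to\infty$. By Stirling's
formula,
\[
\Phi_p(n)\sim\sqrt{v}\cdot\sqrt r\,e^{-r/2p}.
\]
The inequality $|y|^r\le(\sqrt r/e)^re^{\sqrt r|y|}$ and \eqref{E:subg} give
$\E\norm F_r^r\le2(r/e)^{r/2}$. If $p>v$ we also apply \eqref{E:Nik}, whose
constant is at most $n^{1/v-1/p}\sim e^{1/2-r/2p}$. In either case,
\begin{equation}\label{E:Fupper}
\E[F]_p\le(1+o(1))\sqrt r\,e^{-r/2p}.
\end{equation}

For the lower bound, fix $\beta_0\in(0,1)$ and let $u=\beta_0\sqrt r$. The
indicator of $\{|F-u|\le3\}$ is at least $1-e^{-3}(e^{F-u}+e^{u-F})$, so
\[
\int_{\{|F-u|\le3\}}e^{uF-u^2/2}\,d\nu\ge
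M_\T\Bigl(\frac u{\sqrt v}\Bigr)
-e^{-5/2}\Bigl[M_\T\Bigl(\frac{u+1}{\sqrt v}\Bigr)
+M_\T\Bigl(\frac{u-1}{\sqrt v}\Bigr)\Bigr].
\]
By Lemma \ref{T:chaos}, the right side exceeds $1/2$ with probability tending to
$1$. In that case $\nu(F\ge u-3)\ge\frac12e^{-u^2/2-3u}$. The same argument
applies to $-F$. For any constant $b$ we have $|F-b|\ge u-3$ on one of the two
sets $\{\pm F\ge u-3\}$. Hence, with probability tending to $1$,
\[
[F]_p\ge(u-3)\bigl(\tfrac12e^{-u^2/2-3u}\bigr)^{1/p}
\ge(\beta_0-o(1))\sqrt r\,e^{-r/2p}.
\]
Since $\beta_0<1$ is arbitrary, this and \eqref{E:Fupper} prove convergence in
$L_1$.
\end{proof}

\begin{thm}\label{T:mean}
For all $1\le m\le N$ and $1\le p\le\infty$,
\[
c\,\frac{\sqrt{mLp_*}}N\le\E W_p(\mu_{N,m},\nu)\le C\,\frac{\sqrt{mLp_*}}N .
\]
\end{thm}

\begin{proof}
The upper bound is contained in Proposition \ref{T:upper}. Theorem
\ref{T:exact} gives the lower bound when $n$ exceeds an absolute constant. For
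the other $n$ it suffices to show that $\E w_p\ge c$. This holds because
$w_p\ge|\hat Y(1)|$, where $\E|\hat Y(1)|^2=1$ and, by \eqref{E:subg},
$\E|\hat Y(1)|^4\le C$.
\end{proof}

For $\alpha\ge1$, define the continuous Gaussian process $G_\alpha$ in the same
way as $G$, but with variances $\min\{k,\alpha\}/k^2$. Let
$\Lambda_p(\alpha)=\E[G_\alpha]_p$.

\begin{thm}\label{T:all}
As $N\to\infty$, uniformly in $1\le m\le N$ and $1\le p\le\infty$,
\[
\E W_p(\mu_{N,m},\nu)\sim\frac{\sqrt m}N\,\Lambda_p(N/m).
\]
If moreover $N/m\to\alpha<\infty$, then $w_p$ converges in distribution to
$[G_\alpha]_p$ for each $p$.
\end{thm}

\begin{proof}
Suppose first that $n\to\alpha<\infty$, so that $m\to\infty$. By Proposition
\ref{T:facts}(1), $\sqrt m\,Y$ is a sum of $m$ independent, centered, uniformly
bounded processes. By the central limit theorem, any finitely many Fourier
coefficients of $Y$ converge jointly to those of $G_\alpha$. By Proposition
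\ref{T:facts}(2),
\[
\E|Y(x)-Y(y)|^4\le C_\alpha\bigl(|x-y|^2+|x-y|/m\bigr).
\]
The piecewise linear interpolant $\tilde Y$ of $Y$ at the points $2\pi j/m$
therefore satisfies $\E|\tilde Y(x)-\tilde Y(y)|^4\le C_\alpha|x-y|^2$. As
$\E_2\norm Y_\infty\le C_\alpha$, it is tight in $C(\T)$. Since
$Y(x)+Nx/\sqrt m$ is nondecreasing, $\|Y-\tilde Y\|_\infty$ is at most
$2\pi n/\sqrt m$ plus the largest increment of $Y$ between neighboring grid
points. The fourth moment of that increment is at most $C_\alpha/m$. Hence
$\tilde Y$ converges in distribution to $G_\alpha$, and by Skorokhod's theorem
and uniform integrability there are couplings with
$\E\norm{Y-G_\alpha}_\infty\to0$. This proves the last claim, and also
\begin{equation}\label{E:bounded}
\sup_p|\E w_p-\Lambda_p(\alpha)|\to0 .
\end{equation}

Now take any sequence $(N,m,p)$ with $N\to\infty$ and
$n\to\alpha\in[1,\infty]$. By \eqref{E:bounded}, for each of its terms there is
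an integer $j$ such that the value of $\E w_p$ for the parameters $(jN,jm)$ is
within $1/N$ of $\Lambda_p(n)$. The two sequences of parameters have the same
ratios $n$. Their means are bounded below by Theorem \ref{T:mean}, and are
asymptotic to each other by \eqref{E:bounded} if $\alpha<\infty$ and by Theorem
\ref{T:exact} if $\alpha=\infty$.
\end{proof}

We turn to the tails. The lower bound uses a change of variables in the Weyl
integration formula, a device used for linear statistics by Johansson
\cite{Johansson}.

\begin{thm}\label{T:tails}
There are absolute constants $C_0,c_0>0$ with the following property. If
$1\le p\le\infty$ and $t\ge C_0\sqrt{mLp_*}/N$, then
\begin{equation}\label{E:tail}
\Prob[W_p(\mu_{N,m},\nu)\ge t]\le\exp\Bigl(-c\frac{N^2t^2}{mp_*}\Bigr).
\end{equation}
If also $t\le c_0$, then with $\ell=\min\{p,L,\log(e/t)\}$,
\[
\exp\Bigl(-C\frac{N^2t^2}{m\ell}\Bigr)\le
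\Prob[W_p(\mu_{N,m},\nu)\ge t]\le\exp\Bigl(-c\frac{N^2t^2}{m\ell}\Bigr).
\]
\end{thm}

\begin{proof}
If $\E_q\xi\le C\sqrt{r(L+q)}$ for all $q\ge1$, then Markov's inequality with
$q=c\tau^2/r$ gives $\Prob[\xi\ge\tau]\le e^{-c\tau^2/r}$ whenever
$\tau\ge C'\sqrt{rL}$. So \eqref{E:tail} follows from Proposition
\ref{T:upper}. This also proves the second upper bound when $t\le2/n$, because
then $p_*\le2\ell$. If $t>2/n$, convolve $\mu_{N,m}$ with the uniform measure on
$[-t/2,t/2]$. The triangle inequality and Proposition \ref{T:Graham} give
\[
W_p(\mu_{N,m},\nu)\le\frac t2+\frac{\sqrt m}N\norm{B_{t/2}Y}_p .
\]
Lemma \ref{T:mult}, with $D=2/t$ and $s\le CL$, bounds the moments of the last
norm as above with $r=\min\{p,\log(2e/t)\}\le\min\{p_*,2\ell\}$. This completes
the upper bounds.

For the lower bound take $c_0=1/252$ and
$D=\lfloor\min\{e^p,n,c_0/t\}\rfloor$. Let $\kappa$ be the sum of $1/k$ over odd
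$k\le D$, so that $\kappa\ge\max\{1,c\ell\}$, and define
\[
\phi(x)=\frac{126\,t}\kappa\sum_{k=1}^D\frac{\sin(k\pi/2)\sin(kx)}k .
\]
Then $\norm{\phi'}_\infty\le1/2$ and $\phi(\pi/2)=126t$. Since $\phi$ is odd and
$D\le e^p$, \eqref{E:Nik} gives $[\phi]_p=\norm\phi_p\ge126t/(2\pi e)\ge7t$.

Let $\nu_\pm$ be the image of $\nu$ under $x\mapsto x\pm\phi(x)$. Then
$\psi*\nu_\pm(x\pm\phi(x))\pm\phi(x)$ is constant. Since
$\int|\phi-b|^p\phi'\,d\nu=0$ for finite $p$, Proposition \ref{T:Graham} and a
change of variables give $W_p(\nu_\pm,\nu)=[\phi]_p$ for all $p$. Both maps are
$\frac32$-Lipschitz. It follows that if $W_p(\mu,\nu)\le4t$, then both images of
$\mu$ are at distance at least $7t-6t=t$ from $\nu$.

Applying these maps to the angles of $U^m$ amounts to replacing each angle
$\theta_j$ of $U$ by $\theta_j\pm u(\theta_j)$, where
$u(\theta)=\phi(m\theta)/m$. The density of the $\theta_j$ is proportional to
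$\prod_{j\ne k}|\sin\frac{\theta_j-\theta_k}2|$. Let $J_\pm$ be the Jacobian of
this substitution times the ratio of the new value of the density to the old.
Because $\sin(a+b)\sin(a-b)=\sin^2a-\sin^2b$,
\[
J_+J_-=\prod_j\bigl(1-u'(\theta_j)^2\bigr)
\prod_{j\ne k}\Biggl(1-\frac{\sin^2\frac{u(\theta_j)-u(\theta_k)}2}
{\sin^2\frac{\theta_j-\theta_k}2}\Biggr)\ge e^{-2\cE},
\]
where
\[
\cE=\sum_ju'(\theta_j)^2+
\sum_{j\ne k}\frac{(u(\theta_j)-u(\theta_k))^2}{|e^{i\theta_j}-e^{i\theta_k}|^2}.
\]
Here we used that each term of $\cE$ is at most $(\pi/4)^2$, and that
$1-x\ge e^{-2x}$ on $[0,(\pi/4)^2]$. The $\theta_j$ form a determinantal process
of intensity $N$, so their two-point intensity is at most $N^2$. Since
$\int|e^{ikx}-1|^2|e^{ix}-1|^{-2}\,d\nu=|k|$ and $D\le n$,
\[
\E\cE\le N\sum_kk^2|\hat\phi(k)|^2+\frac{N^2}m\sum_k|k||\hat\phi(k)|^2
\le C\frac{N^2t^2}{m\kappa}.
\]
For $C_0$ large we have $t\ge\E W_p(\mu_{N,m},\nu)$, so the event
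$\mathcal B=\{W_p(\mu_{N,m},\nu)\le4t,\ \cE\le4\E\cE\}$ has probability at least
$1/2$. Both substitutions map $\mathcal B$ into
$\{W_p(\mu_{N,m},\nu)\ge t\}$. Therefore
\[
\Prob[W_p(\mu_{N,m},\nu)\ge t]\ge\E\,\mathbf 1_{\mathcal B}\frac{J_++J_-}2
\ge\E\,\mathbf 1_{\mathcal B}\sqrt{J_+J_-}\ge\tfrac12e^{-4\E\cE}.
\]
The factor $\frac12$ can be absorbed because $N^2t^2/(m\ell)\ge1$.
\end{proof}

\begin{cor}\label{T:as}
For each $N$ let $U_N\in\Unitary N$ be uniform, and let $m\le N$ and
$p\in[1,\infty]$ depend on $N$ in any way. Almost surely, for all large $N$,
\[
W_p(\mu_{N,m},\nu)\le C\frac{\sqrt{mp_*\log N}}N .
\]
If the $U_N$ are independent, then almost surely the reverse inequality, with
$c$ in place of $C$, holds infinitely often.
\end{cor}

\begin{proof}
The first claim follows from \eqref{E:tail}, the bound $L\le\log(eN)$, and the
Borel--Cantelli lemma. For the second, let $t=\eps\sqrt{mp_*\log N}/N$ with
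$\eps$ a small absolute constant. For large $N$ we have $t\le c_0$ and
$\ell\ge p_*/3$. If $t\ge C_0\sqrt{mLp_*}/N$, then Theorem \ref{T:tails} gives
$\Prob[W_p\ge t]\ge1/N$. Otherwise Theorem \ref{T:mean}, Proposition
\ref{T:upper} and the Paley--Zygmund inequality give $\Prob[W_p\ge ct]\ge c$.
Now apply the second Borel--Cantelli lemma.
\end{proof}

\section{Fluctuations}\label{S:fluct}

In this section $n\to\infty$. The idea is that the distribution of $Y$ under
$\nu$ is very close to a Gaussian distribution with a random variance, so that
all its $L_p$ norms fluctuate together. With $\gamma_E$ denoting Euler's
constant, let
\[
\sigma^2=\E Y(0)^2=2\sum_{k\ge1}\frac{\min\{k,n\}}{k^2}
=2(\log n+1+\gamma_E)+o(1),
\]
and define
\[
\Theta=2\sum_{k=1}^d\Bigl(|\hat Y(k)|^2-\frac1k\Bigr),\qquad
\varphi(s)=\int e^{isY}\,d\nu .
\]

\begin{lemma}\label{T:small}
For large $n$, $\E\Theta^2\le C$, and for $|s|\le1/4$,
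\[
\E\abs{\varphi(s)-e^{-s^2\sigma^2/2}\bigl(1-s^2\Theta/2\bigr)}
\le C\bigl(|s|^3\log^2L+L^{-3}\bigr).
\]
\end{lemma}

\begin{proof}
Let $A=S_dY$ and $R=Y-A$, and denote their variances by $a$ and $\rho$. Then
$a+\rho=\sigma^2$ and $\rho\le C\log L$. Consider the entire function
\[
J(z)=\int e^{zA-z^2a/2}\,d\nu=1+\Theta z^2/2+\cdots .
\]
For $|z|=1/2$, Lemma \ref{T:Gauss} and \eqref{E:Abel} give
\[
\E|J(z)|^2=\int\exp\Bigl(\frac12\sum_{k=1}^d\frac{\cos kx}k\Bigr)d\nu(x)+o(1)
\le C\int_{-\pi}^{\pi}|x|^{-1/2}\,dx .
\]
By Cauchy's estimates, $\E\Theta^2\le C$ and
\begin{equation}\label{E:J}
\E|J(is)-1+s^2\Theta/2|\le C|s|^3 .
\end{equation}

Let $P$ be the primitive of $R$ with mean zero, and put $H=R^2-2A'P$ and
$f=e^{isA}$. Expanding $e^{isR}$ to second order and integrating the linear term
by parts, we get
\begin{equation}\label{E:Taylor}
\varphi(s)=\int f\,(1-s^2H/2)\,d\nu+O\bigl(|s|^3\norm R_3^3\bigr).
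\end{equation}
By Proposition \ref{T:upper}, $\E_4\norm R_4\le C\sqrt{\log L}$. By
\eqref{E:subg}, $A'(x)$ is $Cd$-subgaussian and $P(x)$ is $C/d$-subgaussian.
Hence $\E_2\norm{H-\rho}_2\le C\log L$. Also $\E H(x)=\rho$, since $A'$ and $P$
involve disjoint sets of frequencies.

We claim that $H$ can be replaced by $\rho$ in \eqref{E:Taylor}. Let
$D=\lfloor n/L^{10}\rfloor\le d/2$. For $|j|\le D$,
\[
\hat H(j)=\sum_{k:\,|j-k|>d}b_{j,k}\hat Y(k)\hat Y(j-k),\qquad|b_{j,k}|\le2,
\]
and the sum of $1/(|k||j-k|)$ over this range is at most $C/d$. Express the
variance of $\hat H(j)$ through covariances and fourth cumulants. By
orthogonality of the $\hat Y(k)$, the covariances contribute at most $C/d$. By
\eqref{E:Y} and Proposition \ref{T:facts}(5), the cumulants contribute at most
$CN/(m^2d^2)$. Summing over $j$ gives
\[
\E\norm{S_DH-\rho}_2^2\le CDn/d^2\le CL^{-6}.
\]
On the other hand, by Parseval's identity,
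\[
\E\norm{f-S_Df}_2^2\le CD\int_0^{1/D}\E\norm{f(\cdot+t)-f}_2^2\,dt
\le Cs^2\sum_{k=1}^d\frac{\min\{1,k^2/D^2\}}k\le Cs^2\log L .
\]
Since $\ip f{H-\rho}=\ip f{S_DH-\rho}+\ip{f-S_Df}{H-\rho}$, we conclude that
\[
\E|\ip f{H-\rho}|\le C\bigl(L^{-3}+|s|\log^{3/2}L\bigr).
\]
So, up to an error of the size allowed in the lemma, $\varphi(s)$ equals
$(1-s^2\rho/2)\int f\,d\nu$. Replacing $1-s^2\rho/2$ by $e^{-s^2\rho/2}$ costs
at most $s^4\rho^2$. Finally $\int f\,d\nu=e^{-s^2a/2}J(is)$, and \eqref{E:J}
completes the proof.
\end{proof}

Because the jumps of $Y$ have size $2\pi/\sqrt m$, values of $s$ near multiples
of $\sqrt m$ need separate attention.

\begin{lemma}\label{T:large}
Let $s=j\sqrt m+u/\sigma$, where $j\in\Z$ and $|u|\le\sigma\sqrt m/2$. Then
$\E|\varphi(s)|\le e^{-cu^2}+C\sigma^{-4}$. If $j\ne0$, then also
$\E|\varphi(s)|\le\pi|u|/\sigma$.
\end{lemma}

\begin{proof}
A sum $\cN$ of independent Bernoulli variables satisfies
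$|\E e^{i\theta\cN}|\le e^{-(1-\cos\theta)\var\cN}$. Let
$\Gamma(x)=\E Y(0)Y(x)$. By \eqref{E:Y} and Proposition \ref{T:facts}(2),
\[
\E|\varphi(s)|^2\le\int\bigl|\E e^{is(Y(x)-Y(0))}\bigr|\,d\nu(x)
\le\int\exp\Bigl(-\frac{4u^2}{\pi^2}\Bigl(1-\frac{\Gamma}{\sigma^2}\Bigr)\Bigr)d\nu .
\]
Since $\hat\Gamma(0)=0$ and $|\hat\Gamma(k)|\le1/|k|$, the Hausdorff--Young
inequality gives $\norm\Gamma_4\le C$. Thus
$\nu(\Gamma>\sigma^2/2)\le C\sigma^{-8}$, which proves the first bound.

Modulo $2\pi$, the function $\sqrt m\,Y(x)+Nx$ is constant. Hence
$|\varphi(s)|=|\hat f(jN)|$, where $f=e^{iuY/\sigma}$. For $j\ne0$ and
$\delta=\pi/(|j|N)$,
\[
|\hat f(jN)|\le\tfrac12\norm{f(\cdot+\delta)-f}_1
\le\frac{|u|}{2\sigma}\norm{Y(\cdot+\delta)-Y}_1 .
\]
By \eqref{E:Y}, the last norm has expectation at most $2\pi$.
\end{proof}

\begin{thm}\label{T:Gumbel}
Fix $1\le p<\infty$. As $N/m\to\infty$,
\[
\E W_p(\mu_{N,m},\nu)=\frac{\gamma_p}N
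\sqrt{2m\Bigl[\log\Bigl(\frac Nm\Bigr)+1+\gamma_E+o(1)\Bigr]},
\]
and \eqref{E:Gumbel} holds for every $x\in\R$.
\end{thm}

\begin{proof}
Constants in this proof may depend on $p$. Let $\tau=\Theta/(2\sigma^2)$ and
$\lambda=\log\sigma$. Let $\omega$ be the distribution of $Y/\sigma$ under
$\nu$, minus the signed measure with density $1+\tau(y^2-1)$ relative to the
standard Gaussian measure. Its Fourier transform is
\[
\hat\omega(t)=\varphi(t/\sigma)-e^{-t^2/2}(1-\tau t^2).
\]
For $|t|\le\lambda$, Lemma \ref{T:small} gives
$\E|\hat\omega(t)|\le C\lambda^5\sigma^{-3}$. Within distance $\lambda$ of
$j\sigma\sqrt m$, $j\ne0$, Lemma \ref{T:large} gives
$\E|\hat\omega(t)|\le C\lambda/\sigma$, and there $|t|\ge|j|\sigma/2$.
Everywhere else Lemma \ref{T:large} gives $\E|\hat\omega(t)|\le C\sigma^{-4}$.
Consequently
\[
\E\int_\R\frac{|\hat\omega(t)|}{1+t^2}\,dt\le C\lambda^5\sigma^{-3}.
\]
Let $\chi$ be a fixed smooth cutoff which equals $1$ on $[-1,1]$ and is
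supported in $[-2,2]$. For $|b|\le1$, the integral of $|y-b|^p\chi(y/\lambda)$
and the total variation of its derivative are at most $C\lambda^{p+1}$. Its
Fourier transform is thus bounded by $C\lambda^{p+1}/(1+t^2)$. By stationarity
and Proposition \ref{T:upper} with equal exponents, $Y(x)/\sigma$ is
$C$-subgaussian, so removing the cutoff costs at most $Ce^{-c\lambda^2}$ in
expectation. Therefore
\[
\Delta:=\sup_{|b|\le1}\Bigl|\int|y-b|^p\,d\omega(y)\Bigr|
\quad\text{satisfies}\quad
\E\Delta\le C\lambda^{p+6}\sigma^{-3}=o(\sigma^{-2}).
\]

Put $F(b)=\norm{Y/\sigma-b}_p^p$ and $F_0(b)=f_1(b)+\tau f_2(b)$, where
$f_1(b)=\E|g-b|^p$ and $f_2(b)=\E[|g-b|^p(g^2-1)]$. Then $|F-F_0|\le\Delta$ on
$[-1,1]$, and $F_0(0)=\gamma_p^p(1+p\tau)$. The functions $f_1,f_2$ are smooth
and even, and $f_1''>0$. So there is $\eps>0$ such that, when $|\tau|\le\eps$,
$F_0$ is even and convex on $[-1,1]$ and $F_0(\pm1)>F_0(0)+2\eps$. If also
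$\Delta\le\eps$, the convex function $F$ attains its minimum $(w_p/\sigma)^p$ in
$[-1,1]$, and
\[
\abs{(w_p/\sigma)^p-\gamma_p^p(1+p\tau)}\le\Delta .
\]
If instead $\max\{|\tau|,\Delta\}>\eps$, we still have
$0\le(w_p/\sigma)^p\le F_0(0)+\Delta$. In both cases
\[
\abs{\frac{w_p}{\gamma_p\sigma}-1-\tau}\le C(\Delta+\tau^2).
\]
Thus $w_p/\gamma_p=\sigma+\Theta/(2\sigma)$, up to an error which is
$o(1/\sigma)$ in $L_1$. As $\E\Theta=0$, this gives the formula for the mean.
Squaring shows that
\[
\frac{w_p^2}{2\gamma_p^2}-\log n-1-\Bigl(\gamma_E+\frac\Theta2\Bigr)
\longrightarrow0\quad\text{in probability}.
\]

Let $e_1,e_2,\dots$ be independent standard exponential variables. By
Proposition \ref{T:facts}(4), each fixed moment of $\Theta/2$ eventually equals
that of $\sum_{k\le d}(e_k-1)/k$. The limit $\sum_{k\ge1}(e_k-1)/k$ has an
exponential moment, so $\Theta/2$ converges to it in distribution. Finally,
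$\sum_{k\le d}e_k/k$ is distributed as $\max_{k\le d}e_k$. Hence
$\gamma_E+\sum_{k\ge1}(e_k-1)/k$ has distribution function $e^{-e^{-x}}$.
\end{proof}

\section{Other groups}\label{S:other}

A uniform element of $\mathbb{SU}(N)$, multiplied by an independent uniform
scalar of modulus $1$, is uniform in $\Unitary N$. Since $W_p(\cdot,\nu)$ is
invariant under rotations, every result above about $W_p$ holds unchanged for
$\mathbb{SU}(N)$. Below, $\mathbb{SO}^-(N)$ is the set of orthogonal matrices
with determinant $-1$, and for even $N$, $\mathbb{S}\mathrm p(N)$ is the group
of $N\times N$ unitary symplectic matrices.

\begin{thm}
Theorems \ref{T:exact}, \ref{T:mean} and \ref{T:tails} and Corollary
\ref{T:as} hold for $\mathbb O(N)$, $\mathbb{SO}(N)$, $\mathbb{SO}^-(N)$ and
$\mathbb{S}\mathrm p(N)$, $N\ge3$, with the same function $\Phi_p$.
\end{thm}

\begin{proof}
The case of $\mathbb O(N)$ follows from those of its two components. Let $O$ be
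uniform in one of the other three sets, and define $Y$ from $O^m$ as before.
Apart from at most two forced eigenvalues $\pm1$, the eigenvalues of $O$ are
$e^{\pm i\theta_j}$ with $\theta_j\in[0,\pi]$ and $1\le j\le N_0$, where
$N_0\ge N/4$. By \cite[Chapter 5]{KS}, the $\theta_j$ form a determinantal
process. Its kernel is the projection $\Pi$ onto the first $N_0$ elements of an
orthonormal basis $(h_a)$ of sines or of cosines, whose frequencies $a$ are
consecutive integers or half-integers. Put $N'=N-1$ in the orthogonal cases and
$N'=N+1$ in the symplectic case.

\emph{The mean.} The points $\pm\theta_j$ have intensity
$N'\pm\sin(N'\theta)/\sin\theta$ with respect to $\nu$. So $\sqrt m\,\E Y(x)$
consists of at most two translates of $\psi$ and the sum
$\pm2\sum\sin(kx)/k$ over those $1\le k<N'/m$ with $km\equiv N'-1\pmod 2$. The
partial sums of $\sum\sin(kx)/k$ are uniformly bounded, and hence so are those
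over even or odd $k$. Thus $\norm{\E Y}_\infty\le C$, and in the upper bounds
and in Theorem \ref{T:exact} we may work with $\bar Y=Y-\E Y$.

\emph{Upper bounds.} By \cite[Section 1]{Rains} there is an independent matrix
$O'$, uniform in a component of $\mathbb O(N'+1)$, such that $O\oplus O'$ and
$U\oplus\overline U$ have the same eigenvalue distribution apart from
eigenvalues $\pm1$. Here $U$ is uniform in $\Unitary{N'}$. If $Y_U$ is the
process defined from $U^m$, it follows that $\bar Y$ plus an independent
centered process is distributed as $Y_U(x)-Y_U(-x)$. By Jensen's inequality,
$\E e^{\ip{\bar Y}h}\le e^{2Q(h)}$, and Lemma \ref{T:mult} and Proposition
\ref{T:upper} hold for $\bar Y$. (If $m>N'$, then $U^m$ has the same eigenvalue
distribution as $U^{N'}$.) This gives \eqref{E:YZ} and the upper bounds in
Theorems \ref{T:mean} and \ref{T:tails}.

\emph{Theorem \ref{T:exact}.} A joint moment of the centered traces
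$\tr O^{k_i}-\E\tr O^{k_i}$, with $k_i\ge1$ and $\sum k_i\le N/2$, is the same
as if the centered traces were independent real Gaussian variables with
variances $k$ \cite{DE,HR}. So Lemma \ref{T:Gauss} holds for $\bar Y$ with $G$
replaced by $(G(x)-G(-x))/\sqrt2$. This changes each covariance $K_D(x-y)$ to
$K_D(x-y)-K_D(x+y)$. If $I$ is a fixed closed arc avoiding $0$ and $\pi$, then
by \eqref{E:Abel} the new term is $O(1/d_0)$ for $x,y$ near $I$. The proof of
Lemma \ref{T:chaos} therefore applies to such arcs.

When $p_0<\infty$, these arcs give weak convergence of the distribution of $F$
on all of $\T$. This suffices, since $\E\norm F_q^q$ is bounded for each $q$.
When $p_0=\infty$, we prove the lower bound with $I=[\pi/4,3\pi/4]$ in place of
$\T$, which costs a factor $4^{-1/p}\to1$. For \eqref{E:Fupper} we need only
$\E e^{\beta Z(x)}\le Ce^{\beta^2v/2}$ for $|\beta|\le1$. This follows from
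Lemma \ref{T:Gauss}, because the Gaussian variance is $v-K_d(2x)$ and
$K_d\ge-C$ by \eqref{E:Abel}.

\emph{The lower bound in Theorem \ref{T:mean}.} It remains to check that
$\E|\hat Y(1)|^2\ge c$. With $f(\theta)=2\cos m\theta$, the variance of
$\tr O^m$ is $\norm{(1-\Pi)f\Pi}_{HS}^2$. The inner product of $fh_a$ and
$h_{a+m}$ is at least $1$. There are $\min\{m,N_0\}\ge m/4$ frequencies $a$ for
which $h_a$ is in the range of $\Pi$ and $h_{a+m}$ is not. Hence
$\E|\hat Y(1)|^2\ge1/4$.

\emph{The lower bound in Theorem \ref{T:tails}.} The function $u$ used there is
odd, so the maps $\theta\mapsto\theta\pm u(\theta)$ preserve $[0,\pi]$ and
commute with $\theta\mapsto-\theta$. The density of the $\theta_j$ is
proportional to
\[
\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2|e^{i\theta_j}-e^{-i\theta_k}|^2
\prod_j|e^{i\theta_j}-1|^{2\eps_1}|e^{i\theta_j}+1|^{2\eps_2}
\]
for some $\eps_1,\eps_2\in\{0,1\}$. Each factor is handled by the same sine
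identity, and contributes the corresponding squared difference quotient of $u$
to $\cE$. The one- and two-point intensities are at most $CN$ and $CN^2$. The
only terms of a new kind are $u(\theta_j)^2/|e^{i\theta_j}\pm1|^2$, and by
Hardy's inequality their sum has expectation at most $CN\norm{u'}_2^2$. So the
bound on $\E\cE$, and the rest of the proof, are unchanged. Corollary
\ref{T:as} then follows as before.
\end{proof}

\section*{Appendix: the Euclidean distance}

Let $\widetilde W_p$ be the Wasserstein distance for the cost
$|e^{ix}-e^{iy}|$, so that $\frac2\pi W_p\le\widetilde W_p\le W_p$.

\begin{prop}
For $\Unitary N$, Theorem \ref{T:exact} holds with $\widetilde W_p$ in place of
$W_p$. So does Theorem \ref{T:Gumbel} if $p>1$.
\end{prop}

\begin{proof}
Let $\mu=\mu_{N,m}$, $w=\widetilde W_p(\mu,\nu)$ and $0<\delta\le1$. Restrict an
optimal coupling to the pairs at Euclidean distance more than $\delta$, and let
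$\mu_1,\nu_1$ be the marginals of this restriction. Their mass is at most
$(w/\delta)^r$ for every finite $r\in[1,p]$. For the remaining pairs, arc length
is at most $1+\delta^2$ times Euclidean distance. Proposition \ref{T:Graham},
applied to $\mu-\mu_1+\nu_1$, gives
\begin{equation}\label{E:chord}
[\psi*\mu-f]_p\le(1+\delta^2)w,\qquad f=\psi*(\mu_1-\nu_1).
\end{equation}
The supremum norm and the total variation of $f$ are at most
$4\pi(w/\delta)^r$.

Suppose that $p\ge r$ for a fixed $r\in(1,2]$. If $w\le1$, the choice
$\delta=w^{(r-1)/(r+2)}$ gives $W_p(\mu,\nu)\le w+Cw^{1+\eps}$ with
$\eps=2(r-1)/(r+2)$; if $w>1$ this inequality is trivial. By Proposition
\ref{T:upper}, $\E(W_p-\widetilde W_p)$ is then smaller than $\E W_p$ by a
factor $O((L/n)^\eps)$. This is negligible in both theorems.

It remains to prove Theorem \ref{T:exact} along sequences with $p\to1$. By its
proof and \eqref{E:YZ}, we may assume that almost surely the distribution of
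$Y/\sqrt v$, on $\T$ and on each arc with rational endpoints, converges to that
of $g$ together with its second moment. Fix such an outcome, fix $\delta$, and
take $r=1$. The functions $\tilde f=Nf/\sqrt{mv}$ then have bounded total
variation. So for any $\eps>0$ there is a single partition into rational arcs
such that each $\tilde f$ is within $\eps$, in $L_2$, of a function constant on
those arcs. On each arc, the normalized $L_p$ distance from $Y/\sqrt v$ to the
constants tends to $\gamma_1$. Hence
$\liminf[Y/\sqrt v-\tilde f]_p\ge\gamma_1-\eps$. Letting $\eps$ and $\delta$
tend to $0$ in \eqref{E:chord} gives $\liminf Nw/\sqrt{mv}\ge\gamma_1$. Together
with $\widetilde W_p\le W_p$, this completes the proof.
\end{proof}

\end{document}
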